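\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\hA}{\widehat{A}}

\begin{document}
\title{\textbf{Sharp Convergence Rates for Homogenization of Nonlinear Elliptic Operators in Bounded Perforated Domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the optimal rate $O(\e)$ for the homogenization of scalar strongly monotone equations in periodically perforated bounded $C^{1,1}$ domains. The rate holds in $L^{2d/(d-2)}$ for data at the $H^2$ level, and in every higher Lebesgue norm, including $L^\infty$, for correspondingly integrable data. The coefficients need only be measurable and the holes Lipschitz. Wang, Xu and Zhao obtained $O(\e^{1/2})$ in $L^2$ under stronger assumptions. We also improve their exponent in Lipschitz domains. Finally, we show that the rate $O(\e)$ is false for monotone systems, even in the plane, without holes and with polynomial data: no exponent larger than $3/4$ is valid for that class.

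\noindent\textbf{Key words.} homogenization; perforated domains; monotone operators; convergence rates; boundary layers.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Hypotheses and main results}

This paper concerns the effect of a Dirichlet boundary on the rate of nonlinear periodic homogenization. Let $d\ge2$ and $0<\e\le1$, let $\Omega\subset\R^d$ be a bounded Lipschitz domain, and put $\Omega_\e=\Omega\cap\e\omega$. We study
\begin{equation}\label{pde:eps}
\left\{\begin{aligned}
-\nabla\cdot A(x/\e,\nabla u_\e)&=F&&\text{in }\Omega_\e,\\
\vec n\cdot A(x/\e,\nabla u_\e)&=0&&\text{on }\partial\Omega_\e\cap\Omega,\\
u_\e&=g&&\text{on }\partial\Omega_\e\cap\partial\Omega,
\end{aligned}\right.
\end{equation}
under two standing hypotheses.
\begin{itemize}
\item[1.] The map $A:\R^d\times\R^d\to\R^d$ is measurable and 1-periodic in its first variable, and for some $\mu_0,\mu_1>0$,
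\begin{equation}\label{a:1}
\begin{gathered}
(A(y,\xi)-A(y,\xi'))\cdot(\xi-\xi')\ge\mu_0|\xi-\xi'|^2,\\
|A(y,\xi)-A(y,\xi')|\le\mu_1|\xi-\xi'|,\qquad A(y,0)=0.
\end{gathered}
\end{equation}
\item[2.] The set $\omega\subset\R^d$ is nonempty, open, connected and 1-periodic, with Lipschitz boundary. The case $\omega=\R^d$ is allowed.
\end{itemize}
Let $V_\e$ be the closure in $H^1(\Omega_\e)$ of the restrictions of $C_0^\infty(\Omega)$, and let $G\in H^1(\Omega)$ have trace $g$. The weak solution of \eqref{pde:eps} is the unique $u_\e\in G+V_\e$ such that $\int_{\Omega_\e}A(x/\e,\nabla u_\e)\cdot\nabla\psi=\int_{\Omega_\e}F\psi$ for all $\psi\in V_\e$.

Write $Y=(-\frac12,\frac12)^d$, $\theta=|Y\cap\omega|$, $l=1_\omega$ and $l_\e=l(\cdot/\e)$. The corrector $N(\cdot,\xi)\in H^1_{\rm per}(\omega)$ has mean zero on $Y\cap\omega$ and solves
\begin{equation}\label{pde:cell}
\int_{Y\cap\omega}A(y,\xi+\nabla N(y,\xi))\cdot\nabla\psi\,dy=0\qquad\text{for all }\psi\in H^1_{\rm per}(\omega).
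\end{equation}
With $\hA(\xi)=\fint_{Y\cap\omega}A(y,\xi+\nabla N(y,\xi))\,dy$ and $\mathcal L_0u=-\nabla\cdot\hA(\nabla u)$, the effective problem is
\begin{equation}\label{pde:0}
\mathcal L_0u_0=F\quad\text{in }\Omega,\qquad u_0=g\quad\text{on }\partial\Omega .
\end{equation}
Since $u_\e$ does not depend on the values of $F$ in the holes, we also use the solution $\bar u$ of
\begin{equation}\label{pde:bar}
\mathcal L_0\bar u=\theta^{-1}l_\e F\quad\text{in }\Omega,\qquad \bar u=g\quad\text{on }\partial\Omega .
\end{equation}
If $\omega=\R^d$ or $F=0$, then $\bar u=u_0$.

L.~Wang, Q.~Xu and P.~Zhao \cite[Theorem 1.1]{WXZ} assume in addition that $A$ is $C^1$ and satisfies a H\"older condition in $y$, and that the holes are bounded, separated and of class $C^{1,\alpha}$. For $F\in H^1(\Omega)$ they prove
\begin{equation}\label{old}
\|u_\e-u_0\|_{L^2(\Omega_\e)}\lesssim
\begin{cases}
\e^{1/2}\big\{\|F\|_{H^{1/2}(\Omega)}+\|g\|_{H^{3/2}(\partial\Omega)}\big\}&\text{if $\Omega$ is $C^{1,1}$},\\
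\e^{\sigma}\big\{\|F\|_{H^{\sigma}(\Omega)}+\|g\|_{W^{1-1/p,p}(\partial\Omega)}\big\}&\text{if $\Omega$ is Lipschitz},
\end{cases}
\end{equation}
where $p>2$ is close to $2$ and $\sigma=\frac12-\frac1p$. Our first result improves both estimates and uses none of these additional assumptions.

\begin{theorem}[convergence rates]\label{thm:1}
Let $F\in H^s(\Omega)$ with $0\le s\le1$.
\begin{itemize}
\item Let $\Omega$ be $C^{1,1}$ and $g\in H^{3/2}(\partial\Omega)$. Let $q=\frac{2d}{d-2}$ if $d\ge3$, and $2\le q<\infty$ if $d=2$. Then
\begin{equation}\label{main:1}
\|u_\e-u_0\|_{L^q(\Omega_\e)}\lesssim\e^s\|F\|_{H^s(\Omega)}+\e\|g\|_{H^{3/2}(\partial\Omega)}.
\end{equation}
In particular, the error is $O(\e)$ when $F\in H^1(\Omega)$.
\item Let $\Omega$ be Lipschitz. There are $\beta>0$ and $p_0>2$, depending only on $\mu_0,\mu_1,d,\omega,\Omega$, such that for $2\le p\le p_0$, $\sigma=\frac12-\frac1p$ and $g\in W^{1-1/p,p}(\partial\Omega)$,
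\begin{equation}\label{main:2}
\|u_\e-u_0\|_{L^2(\Omega_\e)}\lesssim\e^s\|F\|_{H^s(\Omega)}+\e^{\sigma+\beta}\big\{\|F\|_{L^2(\Omega)}+\|g\|_{W^{1-1/p,p}(\partial\Omega)}\big\}.
\end{equation}
\end{itemize}
Both estimates hold for $u_\e-\bar u$ with $\e\|F\|_{L^2(\Omega)}$ in place of $\e^s\|F\|_{H^s(\Omega)}$.
\end{theorem}

\begin{remark}
Neither power of $\e$ in \eqref{main:1} can be raised (Remark \ref{rem:sharp}). We do not claim that \eqref{main:2} is optimal. A remark in \cite{WXZ} announces, without proof, the rate $O(\e)$ in the norm of \eqref{main:1} for the more regular data $g\in C^{1,1}(\partial\Omega)$ and $F\in H^1\cap L^p$, $p>d$. Theorem \ref{thm:1} contains that statement.
\end{remark}

The error can also be bounded pointwise. For a function $f$, extended by zero outside its domain, set
\[
[f]_{x,r}=\Big(r^{-d}\int_{B(x,r)}|f|^2\Big)^{1/2},\qquad
\I f(x)=\|f\|_{L^2}+\int_0^1[f]_{x,r}\,dr .
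\]

\begin{theorem}[pointwise and uniform convergence rates]\label{thm:2}
Let $\Omega$ be $C^{1,1}$, $F\in L^2(\Omega)$ and $G\in H^2(\Omega)$. Then
\begin{equation}\label{main:3}
|u_\e(x)-\bar u(x)|\lesssim\e\,\I\big(|F|+|\nabla G|+|\nabla^2G|\big)(x)\qquad\text{for a.e. }x\in\Omega_\e .
\end{equation}
Let $2<p<\infty$, $p\ne d$, and $p_*=\frac{dp}{d+p}$. Put $q=\frac{dp}{d-p}$ if $p<d$ and $q=\infty$ if $p>d$. Whenever the right-hand sides are finite,
\begin{align}
\|u_\e-\bar u\|_{L^q(\Omega_\e)}&\lesssim\e\big\{\|F\|_{L^p(\Omega)}+\|g\|_{W^{2-1/p,p}(\partial\Omega)}\big\},\label{main:4}\\
\|u_\e-u_0\|_{L^q(\Omega_\e)}&\lesssim\e\big\{\|F\|_{W^{1,p_*}(\Omega)}+\|g\|_{W^{2-1/p,p}(\partial\Omega)}\big\}.\label{main:5}
\end{align}
\end{theorem}

The proofs of the first-order estimates use truncations, which are a form of the maximum principle. It is asked in \cite{WXZ} whether the optimal rate can be reached without maximum principles, even for $\omega=\R^d$. The next theorem shows that every proof must use some property that fails for systems.

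\begin{theorem}[loss of the optimal rate for systems]\label{thm:3}
Let $\nu>3/4$ and $\omega=\R^2$. There exist a smooth bounded convex domain $\Omega\subset\R^2$, a 1-periodic map $A:\R^2\times\R^{5\times2}\to\R^{5\times2}$ satisfying \eqref{a:1} and
\begin{equation}\label{a:2}
|A(y,\xi)-A(y',\xi)|\le\mu_2|y-y'||\xi|,
\end{equation}
a constant vector $F$ and a quadratic polynomial map $g$, such that $u_0=g$ in $\Omega$ and
\[
\limsup_{\e\to0}\ \e^{-\nu}\|u_\e-u_0\|_{L^2(\Omega')}=\infty\qquad\text{for some }\Omega'\subset\subset\Omega .
\]
\end{theorem}

The constants $\mu_i$ in this example depend on $\nu$. We do not determine the best exponent for systems.

\subsection{Related to the boundary layer}

The two-scale expansion misses the boundary data by $\e N(x/\e,\nabla u_0)$. Cutting this term off costs $\e^{1/2}$ in the energy norm, which explains \eqref{old}. However, the mismatch is dominated by $C\e|\nabla u_0|$, and this majorant does not oscillate: its $H^1$ norm is $O(\e)$ as soon as $u_0\in H^2$. We therefore keep the mismatch and estimate only the part of the error that exceeds a discrete version of the majorant. That part vanishes on $\partial\Omega$ and has energy norm $O(\e)$. No bound on $\|\nabla u_0\|_{L^\infty}$ is needed.

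Theorem \ref{thm:2} meets a second difficulty. The map $\hA$ is only Lipschitz, so $W^{2,p}$ estimates with large $p$ are not available for $\mathcal L_0$. We bound the error by the potential $\I(\nabla^2\bar u)$, and then bound this potential directly by that of the data.

\subsection{Related to previous works}

For monotone equations without holes, estimates of the form \eqref{old} are in \cite{WXZ0}, where the rate $\e^{1/2}$ is credited to S.~Pastukhova. J.~Fischer and S.~Neukamm \cite{FN} and N.~Clozeau and A.~Gloria \cite{CG} obtained optimal rates in the whole space for random operators. For Dirichlet problems, the rates stated in those works are the square roots of the optimal ones. We know of no earlier proof of the rate $O(\e)$ for the class \eqref{a:1} in bounded domains, with or without holes.

For linear equations without holes much more is known. The maximum principle with a constant barrier classically gives $O(\e)$ for smooth $u_0$. For $u_0\in H^2$, V.~Zhikov and S.~Pastukhova \cite{ZP} used the maximum principle to reach $\e^{d/(2d-2)}$ when $d\ge3$; theirs is the earlier argument closest to ours. The sharp $L^2$ rate is due to G.~Griso \cite{G} and, for systems, to T.~Suslina \cite{S}. Thus Theorem \ref{thm:3} is a purely nonlinear phenomenon. The linear counterpart of \eqref{main:4} was obtained from Green functions by C.~Kenig, F.~Lin and Z.~Shen \cite{KLS}. Duality methods for linear elasticity in perforated domains are developed in \cite{WXZ1}.

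Several tools below are borrowed. The expansion with locally frozen slopes is used in \cite{FN,CG} and goes back to G.~Dal Maso and A.~Defranceschi. Sources as in \eqref{pde:bar} appear in linear operator estimates; see \cite{ZP2}. The iteration in Lemma \ref{lem:trunc} follows T.~Kilpel\"ainen and J.~Mal\'y \cite{KM}, and the use of a small power of the distance as a weight goes back to J.~Ne\v{c}as. The counterexample uses Minty's parametrization of monotone maps. It also draws on De Giorgi's idea of fitting a system to a prescribed solution, and on the passage from one Fourier mode to the next in the unique continuation examples of Pli\'s and Miller. Non-Diophantine directions are known to produce slowly converging linear boundary layers \cite{P}.

\subsection{Organization of the paper}

Section \ref{sec:2} states the auxiliary lemmas, whose proofs are postponed to Section \ref{sec:6}. Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3} are proved in Sections \ref{sec:3}, \ref{sec:4} and \ref{sec:5}. The Appendix contains the regularity estimates for $\mathcal L_0$.

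\subsection{Notation}

\begin{enumerate}
\item[(1).] \emph{Estimates.} Constants in $\lesssim$ may depend on $\mu_0,\mu_1,d,\omega,\Omega$ and the exponents, but not on $\e$ or the data. Two-sided bounds are written $\asymp$.
\item[(2).] \emph{Geometry.} For $k\in\Z^d$ let $Q_k=\e(k+Y)$, and let $tQ_k$ be its concentric dilate. We write $j\sim k$ if $|j-k|_\infty\le1$, and put $\J=\{k:2Q_k\subset\Omega\}$. Also $\delta(x)=\operatorname{dist}(x,\R^d\setminus\Omega)$ and $\varrho=\e+\delta$.
\item[(3).] \emph{Functions.} Fix $0\le\eta\in C_0^\infty(2Y)$ such that the functions $\eta_k(x)=\eta(x/\e-k)$ sum to $1$. On $Q_k$ only those with $j\sim k$ are nonzero. We abbreviate $A_\e(\xi)=A(x/\e,\xi)$ and extend $F$ by zero.
\item[(4).] \emph{Spaces.} $H^1_{\rm loc}(\overline{\e\omega})$ consists of the functions that lie in $H^1(B\cap\e\omega)$ for every ball $B$. Elements of $V_\e$ are extended by zero to $\e\omega$; they then belong to $H^1(\e\omega)$.
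\end{enumerate}

\section{Preliminaries}\label{sec:2}

\subsection{Extension operators}

\begin{lemma}[extension property]\label{lem:ext}
There are a constant $\Lambda$ and linear extension operators $P_\e:H^1_{\rm loc}(\overline{\e\omega})\to H^1_{\rm loc}(\R^d)$, commuting with translations by $\e\Z^d$, such that
\begin{equation}\label{ext:1}
\|\nabla^iP_\e\psi\|_{L^2(Q_k)}\lesssim\|\nabla^i\psi\|_{L^2(\Lambda Q_k\cap\e\omega)}\qquad(i=0,1,\ k\in\Z^d).
\end{equation}
If $\psi\in V_\e$ and $q$ is as in Theorem \ref{thm:1}, then
\begin{gather}
\e^{-1}\|\eta_kP_\e\psi\|_{L^2}+\|\nabla(\eta_kP_\e\psi)\|_{L^2}\lesssim\|\nabla\psi\|_{L^2(\Lambda Q_k\cap\Omega_\e)}\qquad(k\notin\J),\label{ext:2}\\
\|\psi\|_{L^q(\Omega_\e)}+\|\psi/\varrho\|_{L^2(\Omega_\e)}\lesssim\|\nabla\psi\|_{L^2(\Omega_\e)}.\label{ext:3}
\end{gather}
\end{lemma}

\subsection{Truncations and potentials}

\begin{lemma}[truncation estimate]\label{lem:trunc}
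Let $w\in H^1_{\rm loc}(\overline{\e\omega})$, and let $X$, $h\ge0$ and $f$ be square integrable on bounded subsets of $\e\omega$. Suppose that
\begin{equation}\label{struct}
X\cdot\nabla w\ge\mu_0|\nabla w|^2-h|\nabla w|,\qquad|X|\le\mu_1|\nabla w|+h\qquad\text{a.e. on }\{w>0\}.
\end{equation}
Suppose also that $\int_{\e\omega}X\cdot\nabla\psi=\int_{\e\omega}f\psi$ for all $\psi=\zeta^2(w-\lambda)_+$ with $\zeta\in C_0^\infty(\R^d)$ and $\lambda\ge0$. Then for all $x\in\R^d$, $r_0>0$ and $n\ge0$, with $r_j=2^{-j}r_0$,
\begin{equation}\label{trunc}
[w_+]_{x,r_n}\lesssim[w_+]_{x,r_0}+\sum_{0\le j<n}\big(r_j[h]_{x,r_j}+r_j^2[f]_{x,r_j}\big).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:pot}
If $r_j=\tau^jr_0$ with a fixed $\tau\in(0,\frac12]$ and $r_0\lesssim1$, then $\sum_{j\ge0}r_j[f]_{x,r_j}\lesssim\I f(x)$. For $p,q$ as in Theorem \ref{thm:2} and $f\in L^p(\Omega)$, we have $\|\I f\|_{L^q(\Omega)}\lesssim\|f\|_{L^p(\Omega)}$.
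\end{lemma}

\subsection{Correctors, flux correctors and the source term}

\begin{lemma}[correctors and flux correctors]\label{lem:cor}
The map $\hA$ satisfies \eqref{a:1}, with constants depending only on $\mu_0,\mu_1,d,\omega$. There is a constant $C_N$ such that
\begin{equation}\label{cor:1}
\|N(\cdot,\xi)\|_{L^\infty(\omega)}\le C_N|\xi| .
\end{equation}
There are skew-symmetric matrix fields $E(\cdot,\xi)\in H^1_{\rm per}(\R^d)$ with
\begin{gather}
\sum_m\partial_{y_m}E_{im}(y,\xi)=l(y)A_i(y,\xi+\nabla N(y,\xi))-\theta\hA_i(\xi),\label{cor:2}\\
\|N(\cdot,\xi)-N(\cdot,\xi')\|_{H^1(Y\cap\omega)}+\|E(\cdot,\xi)-E(\cdot,\xi')\|_{L^2(Y)}\lesssim|\xi-\xi'|.\label{cor:3}
\end{gather}
\end{lemma}

\begin{lemma}[the source term]\label{lem:source}
For $0\le s\le1$, and for $p,p_*,q$ as in Theorem \ref{thm:2},
\[
\|\bar u-u_0\|_{H^1(\Omega)}\lesssim\e^s\|F\|_{H^s(\Omega)},\qquad
\|\bar u-u_0\|_{L^q(\Omega)}\lesssim\e\|F\|_{W^{1,p_*}(\Omega)}.
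\]
\end{lemma}

\section{Convergence rates}\label{sec:3}

\subsection{The residual and the barrier}

Let $\varphi\in L^2(\R^d;\R^d)$ agree with $\nabla\bar u$ in $\Omega$, and let $\xi_k\in\R^d$ vanish for all but finitely many $k\in\Z^d$. Define
\begin{gather*}
N_\e=\e\sum_k\eta_kN(\cdot/\e,\xi_k)\quad\text{on }\e\omega,\qquad v_\e=\bar u+N_\e\quad\text{on }\Omega_\e,\\
e_k=\sum_{j\sim k}\|\varphi-\xi_j\|_{L^2(3Q_k)}+\e\|F\|_{L^2(3Q_k)}.
\end{gather*}
We do not require $N_\e$ to vanish on $\partial\Omega$.

\begin{lemma}[weak formulation]\label{lem:res}
There is a finite sum $R=\sum_kR_k$ of vector fields, with $R_k=0$ outside $\Lambda Q_k\cap\Omega_\e$ and $\|R_k\|_{L^2}\lesssim e_k$, such that
\begin{equation}\label{res}
\int_{\Omega_\e}\big(A_\e(\nabla u_\e)-A_\e(\nabla v_\e)\big)\cdot\nabla\psi=\int_{\Omega_\e}R\cdot\nabla\psi\qquad\text{for all }\psi\in V_\e .
\end{equation}
\end{lemma}

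\begin{proof}
Let $\Psi=P_\e\psi$, a compactly supported function in $H^1(\R^d)$. Write $N_k$, $N_k'$ and $E_k$ for $N$, $\nabla_yN$ and $E$ evaluated at $(x/\e,\xi_k)$, and put $S_k=l_\e A_\e(\xi_k+N_k')$. Since $\nabla\Psi=0$ a.e. in $\e\omega\setminus\Omega$, the left-hand side of \eqref{res} equals $I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&=\int_{\R^d}\big(l_\e F\Psi-\theta\hA(\varphi)\cdot\nabla\Psi\big),&
I_2&=\theta\int_{\R^d}\Big(\hA(\varphi)-\sum_j\eta_j\hA(\xi_j)\Big)\cdot\nabla\Psi,\\
I_3&=\sum_j\int_{\R^d}\eta_j\big(\theta\hA(\xi_j)-S_j\big)\cdot\nabla\Psi,&
I_4&=\int_{\R^d}\Big(\sum_j\eta_jS_j-l_\e A_\e(\varphi+\nabla N_\e)\Big)\cdot\nabla\Psi .
\end{align*}
We claim that
\begin{equation}\label{res:1}
|I_1|+|I_2|+|I_3|+|I_4|\lesssim\sum_ke_k\|\nabla\psi\|_{L^2(\Lambda Q_k\cap\Omega_\e)}.
\end{equation}

In $I_1$, write $\Psi=\sum_k\eta_k\Psi$. For $k\in\J$ we have $\eta_k\Psi\in H_0^1(\Omega)$, so this term contributes zero by \eqref{pde:bar}. In the other terms we may subtract a constant from $\hA(\varphi)$, because $\int_{\R^d}\nabla(\eta_k\Psi)=0$. Thus
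\[
I_1=\sum_{k\notin\J}\int_{2Q_k}\Big(l_\e F\eta_k\Psi-\theta\big(\hA(\varphi)-\hA(\xi_k)\big)\cdot\nabla(\eta_k\Psi)\Big),
\]
and \eqref{ext:2} gives the required bound.

For the remaining terms it suffices, by \eqref{ext:1}, to bound the field multiplying $\nabla\Psi$ by $Ce_k$ in $L^2(Q_k)$. For $I_2$ this follows from the Lipschitz continuity of $\hA$. For $I_3$ and $I_4$ we use $\sum_j\nabla\eta_j=0$ and
\begin{equation}\label{res:2}
\e^{d/2}|\xi_j-\xi_k|\le e_k\qquad(j\sim k).
\end{equation}
By \eqref{cor:2} and skew-symmetry, first for smooth $\Psi$ and then by density,
\[
I_3=\e\sum_j\int_{\R^d}(E_j\nabla\eta_j)\cdot\nabla\Psi=\sum_k\int_{Q_k}\Big(\e\sum_{j\sim k}(E_j-E_k)\nabla\eta_j\Big)\cdot\nabla\Psi .
\]
The bound follows from \eqref{cor:3} and \eqref{res:2}. Finally, on $Q_k\cap\e\omega$,
\[
\varphi+\nabla N_\e-(\xi_k+N_k')=\varphi-\xi_k+\sum_{j\sim k}\big\{\eta_j(N_j'-N_k')+\e(N_j-N_k)\nabla\eta_j\big\}.
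\]
By \eqref{a:1}, \eqref{cor:3} and \eqref{res:2}, both $l_\e A_\e(\varphi+\nabla N_\e)-S_k$ and $S_j-S_k$, $j\sim k$, are therefore $O(e_k)$ in $L^2(Q_k)$. This proves \eqref{res:1}.

Embed $V_\e$ in the product of the finitely many nontrivial spaces $L^2(\Lambda Q_k\cap\Omega_\e;\R^d)$ by restricting $\nabla\psi$ to each factor. By \eqref{res:1}, our functional is dominated by the seminorm $(f_k)\mapsto C\sum_ke_k\|f_k\|_{L^2}$. The Hahn--Banach and Riesz theorems provide the fields $R_k$.
\end{proof}

For the rest of this subsection let $\Omega$ be $C^{1,1}$ and $g\in H^{3/2}(\partial\Omega)$. Then $\bar u\in H^2(\Omega)$ by Theorem \ref{thm:std}. Let $\varphi\in H^1(\R^d;\R^d)$ be the compactly supported extension of $\nabla\bar u$ obtained by local reflections and a partition of unity. The reflections are bi-Lipschitz and move a point by at most a multiple of its distance from $\Omega$. Hence $\|\varphi\|_{H^1}\lesssim\|\nabla\bar u\|_{H^1(\Omega)}$, and for $x\in\Omega$, $r>0$,
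\begin{equation}\label{refl}
[\varphi]_{x,r}\lesssim[\nabla\bar u]_{x,Cr},\qquad[\nabla\varphi]_{x,r}\lesssim[\nabla\bar u]_{x,Cr}+[\nabla^2\bar u]_{x,Cr}.
\end{equation}
Choose $\xi_k=\fint_{Q_k}\varphi$, and define
\[
\phi=u_\e-\bar u\in V_\e,\qquad b=C_N\e\sum_k\eta_k|\xi_k|,\qquad w^\pm=\pm(\phi-N_\e)-b,\qquad h=|R|+\mu_1|\nabla b| .
\]

\begin{lemma}[barrier]\label{lem:bar}
We have $(w^\pm-\lambda)_+\in V_\e$ for all $\lambda\ge0$. The functions $w^\pm$ satisfy the hypotheses of Lemma \ref{lem:trunc} with this $h$, with $f=0$, and with
\[
X^\pm=\pm\big(A_\e(\nabla u_\e)-A_\e(\nabla v_\e)-R\big)1_{\Omega_\e}.
\]
Moreover,
\begin{gather}
|\phi|\le(w^+)_++(w^-)_++2b,\label{bar:1}\\
\|h\|_{L^2(Q_k)}\lesssim\e\big\||\nabla\varphi|+|F|\big\|_{L^2(CQ_k)},\qquad\sup_{Q_k}b\lesssim\e\fint_{3Q_k}|\varphi|,\label{bar:2}\\
\|\nabla(w^\pm)_+\|_{L^2(\Omega_\e)}\lesssim\e\big\{\|\nabla\bar u\|_{H^1(\Omega)}+\|F\|_{L^2(\Omega)}\big\}.\label{bar:3}
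\end{gather}
\end{lemma}

\begin{proof}
By \eqref{cor:1}, $|N_\e|\le b$ on $\e\omega$. This gives \eqref{bar:1}, and shows that $w^\pm-\lambda=\pm\phi-c$ with $c=b\pm N_\e+\lambda\ge0$. In particular $w^\pm\le0$ outside $\Omega_\e$. Take $\phi_n\in C_0^\infty(\Omega)$ converging to $\phi$ in $H^1(\Omega_\e)$. The functions $(\pm\phi_n-(P_\e c)_+)_+$ lie in $H_0^1(\Omega)$ and converge to $(w^\pm-\lambda)_+$ in $H^1(\Omega_\e)$. So $(w^\pm-\lambda)_+\in V_\e$, and \eqref{res} gives the integral identity required in Lemma \ref{lem:trunc}.

In $\Omega_\e$ we have $\nabla w^\pm=\pm(\nabla u_\e-(\nabla v_\e\pm\nabla b))$, and $X^\pm$ differs from $\pm(A_\e(\nabla u_\e)-A_\e(\nabla v_\e\pm\nabla b))$ by at most $h$. Thus \eqref{struct} follows from \eqref{a:1}.

Poincar\'e's inequality gives $e_k\lesssim\e\||\nabla\varphi|+|F|\|_{L^2(3Q_k)}$. On $Q_k$,
\[
\nabla b=C_N\e\sum_{j\sim k}(|\xi_j|-|\xi_k|)\nabla\eta_j,
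\]
so $\|\nabla b\|_{L^2(Q_k)}\lesssim e_k$ by \eqref{res:2}. Together with Lemma \ref{lem:res}, this proves the first bound in \eqref{bar:2}. The second is immediate from the definition of $b$.

Finally, take $\psi=(w^\pm)_+$ in \eqref{res}. By \eqref{struct} we get $\mu_0\|\nabla(w^\pm)_+\|_{L^2}\le\|h\|_{L^2}$. Summing the squares of the first bound in \eqref{bar:2} yields \eqref{bar:3}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:1}}

By Lemma \ref{lem:source} and Sobolev's inequality, it is enough to prove the assertions about $u_\e-\bar u$.

\medskip\noindent\textbf{Part (A): $C^{1,1}$ domains.}
By \eqref{bar:2} and Jensen's inequality, $\|b\|_{L^q}\lesssim\e\|\varphi\|_{L^q}\lesssim\e\|\nabla\bar u\|_{H^1(\Omega)}$. Combining this with \eqref{bar:1}, \eqref{ext:3}, \eqref{bar:3} and Theorem \ref{thm:std}(c), we obtain
\[
\|u_\e-\bar u\|_{L^q(\Omega_\e)}\lesssim\e\big\{\|\nabla\bar u\|_{H^1(\Omega)}+\|F\|_{L^2(\Omega)}\big\}\lesssim\e\big\{\|F\|_{L^2(\Omega)}+\|g\|_{H^{3/2}(\partial\Omega)}\big\}.
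\]

\noindent\textbf{Part (B): Lipschitz domains.}
Apply Lemma \ref{lem:res} with $\varphi=1_\Omega\nabla\bar u$, taking $\xi_k=\fint_{Q_k}\varphi$ for $k\in\J$ and $\xi_k=0$ otherwise. Now $N_\e$ is the restriction of a function in $H_0^1(\Omega)$, so $w=u_\e-v_\e\in V_\e$. Also $\|N_\e\|_{L^2}\lesssim\e\|\nabla\bar u\|_{L^2(\Omega)}$.

For $0<\beta\le\frac12$ put $a_1=\|\varrho^\beta\nabla w\|_{L^2(\Omega_\e)}$ and $a_0=\|\varrho^{\beta-1}w\|_{L^2(\Omega_\e)}$. Apply \eqref{ext:3} to $\varrho^\beta w$, and test \eqref{res} with $\varrho^{2\beta}w$. As $|\nabla\varrho|\le1$,
\[
a_0\le C(a_1+\beta a_0),\qquad\mu_0a_1^2\le2\beta\mu_1a_0a_1+\|\varrho^\beta R\|_{L^2}(a_1+2\beta a_0),
\]
with $C$ independent of $\beta$. Fixing $\beta$ small, we conclude that $\|w\|_{L^2(\Omega_\e)}\lesssim a_0\lesssim\|\varrho^\beta R\|_{L^2}$.

If $\delta(\e k)\ge10\sqrt d\,\e$, then $e_k\lesssim\e\||\nabla^2\bar u|+|F|\|_{L^2(3Q_k)}$. Otherwise $\varrho\asymp\e$ on $3Q_k$ and $e_k\lesssim\||\varphi|+\e|F|\|_{L^2(3Q_k)}$. In both cases $\varrho\asymp\varrho(\e k)$ on $\Lambda Q_k$. Therefore
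\begin{align*}
\|\varrho^\beta R\|_{L^2}^2&\lesssim\e^2\Big\{\int_\Omega\delta^{2\beta}1_{\{\delta>\e\}}|\nabla^2\bar u|^2+\int_\Omega\varrho^{2\beta-2}|\nabla\bar u|^2+\int_\Omega|F|^2\Big\}\\
&\lesssim\e^2\Big\{\int_\Omega\varrho^{2\beta-2}|\nabla\bar u|^2+\int_\Omega|F|^2\Big\},
\end{align*}
where the last step is Theorem \ref{thm:std}(a) on Whitney balls. Since $|\{0<\delta<t\}|\lesssim t$ and $\sigma+\beta<1$, we have $\|\varrho^{\beta-1}\|_{L^{1/\sigma}(\Omega)}\lesssim\e^{\sigma+\beta-1}$. H\"older's inequality now gives
\[
\|u_\e-\bar u\|_{L^2(\Omega_\e)}\lesssim\e^{\sigma+\beta}\|\nabla\bar u\|_{L^p(\Omega)}+\e\|F\|_{L^2(\Omega)},
\]
and Theorem \ref{thm:std}(b) finishes the proof.\qed

\begin{remark}[optimality]\label{rem:sharp}
Suppose $N(\cdot,\xi)\not\equiv0$, and take $F=0$, $g=u_0=\xi\cdot x$ in a $C^{1,1}$ domain. The function $z=u_\e-u_0-\e N(\cdot/\e,\xi)$ is a difference of two solutions, and $\|z\|_{L^2(\Omega_\e)}\lesssim\e$ by \eqref{main:1}. For a fixed ball with $4B\subset\Omega$, Caccioppoli's inequality gives $\|\nabla z\|_{L^2(2B\cap\e\omega)}\lesssim\e$. On each $Q_k\cap\e\omega$ with $Q_k\subset B$, subtract the mean from $u_\e-u_0$. This does not increase its $L^2$ norm and leaves the corrector unchanged. By \eqref{ext:1} and Poincar\'e's inequality, what remains of $z$ has total $L^2$ norm $O(\e^2)$. Hence $\|u_\e-u_0\|_{L^2(\Omega_\e)}\ge c\e-C\e^2$.

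If $\omega\ne\R^d$, take $g=0$ and $F=\chi(\cdot/\e)$, where $\chi\ge0$ is smooth, periodic, nonzero and vanishes on $\omega$. Then $u_\e=0$, whereas $u_0$ tends in $H^1$ to the solution with a positive constant source. Thus $\|u_\e-u_0\|_{L^2(\Omega_\e)}\gtrsim1\gtrsim\e^s\|F\|_{H^s(\Omega)}$ for small $\e$.
\end{remark}

\section{Pointwise estimates}\label{sec:4}

\noindent\textbf{Proof of Theorem \ref{thm:2}.}
We keep the notation of Lemma \ref{lem:bar}. Fix $x\in\Omega_\e$ and put $D=|F|+|\nabla G|+|\nabla^2G|$. Theorem \ref{thm:hess} gives
\begin{equation}\label{pt:1}
\sup_{r>0}[\nabla\bar u]_{x,r}+\I(\nabla^2\bar u)(x)\lesssim\I D(x).
\end{equation}

\textbf{Step 1: large scales.} Choose $n$ with $r_0=2^n\e\in[1,2)$, and apply Lemma \ref{lem:trunc} to $w^\pm$. By \eqref{bar:3}, \eqref{ext:3} and Theorem \ref{thm:std}(c),
\[
[(w^\pm)_+]_{x,r_0}\lesssim\e\|D\|_{L^2(\Omega)}.
\]
For $r\ge\e$, \eqref{bar:2} and \eqref{refl} imply
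\[
[h]_{x,r}\lesssim\e\big[|\nabla^2\bar u|+|\nabla\bar u|+|F|\big]_{x,Cr},\qquad[b]_{x,\e}\lesssim\e[\nabla\bar u]_{x,C\e}.
\]
Insert these bounds in \eqref{trunc} and \eqref{bar:1}. By Lemma \ref{lem:pot} and \eqref{pt:1},
\begin{equation}\label{pt:2}
[\phi]_{x,\e}\lesssim\e\,\I D(x).
\end{equation}

\textbf{Step 2: small scales.} Here we use \eqref{pde:eps} directly. Lemma \ref{lem:trunc} applies with $w=\pm\phi$, $X=\pm A_\e(\nabla u_\e)1_{\Omega_\e}$, $h=\mu_1|\nabla\bar u|$ and $f=\pm F$. With $r_j=2^{-j}\e$ we obtain, for every $n$,
\[
[\phi]_{x,r_n}\lesssim[\phi]_{x,\e}+\e\sup_{r>0}[\nabla\bar u]_{x,r}+\e\sum_{j\ge0}r_j[F]_{x,r_j}\lesssim\e\,\I D(x),
\]
by \eqref{pt:1}, \eqref{pt:2} and Lemma \ref{lem:pot}. Letting $n\to\infty$ at Lebesgue points proves \eqref{main:3}.

To obtain \eqref{main:4}, choose $G$ with $\|G\|_{W^{2,p}(\Omega)}\lesssim\|g\|_{W^{2-1/p,p}(\partial\Omega)}$ and use Lemma \ref{lem:pot}. Then \eqref{main:5} follows from Lemma \ref{lem:source} and the embedding $W^{1,p_*}(\Omega)\subset L^p(\Omega)$.\qed

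\section{A counterexample for systems}\label{sec:5}

We construct a system that converts boundary oscillations of amplitude about $\e$ and wavelength about $\e^{1/2}$ into a much larger disturbance in the interior. The constants in this section may depend on the construction, but not on the index $n$ used below.

Fix $\gamma\in(0,\frac12)$ with $1-\gamma/2<\nu$. Let $(\mathbf t,\mathbf n)$ be an orthonormal frame of $\R^2$ such that the slope of $\mathbf t$ is a Liouville number. We use the coordinates $s=x\cdot\mathbf t$, $t=x\cdot\mathbf n$, and write gradients in this frame. We identify $\R^4$ with $\mathbb C^2$, keeping the real inner product. Put $\mathbf e_j=(1,0)$ for even $j$ and $\mathbf e_j=(0,1)$ for odd $j$.

\begin{lemma}[a cascade of modes]\label{lem:cas}
On $\{t>0\}$ there are smooth fields $Z$, $\Sigma$ and $K$, with values in $\R^4$, in $\R^{4\times2}$ and in the linear maps of $\R^{4\times2}$ respectively, and there are constants $\kappa<1\le C_0$, such that:
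\begin{enumerate}
\item[(a)] $\nabla\cdot\Sigma=0$, $|Z|\asymp t^\gamma$ and $|\nabla Z|+|\Sigma|\le C_0t^{\gamma-1}$;
\item[(b)] $\Sigma-\nabla Z=K(\Sigma+\nabla Z)$, $\|K\|\le\kappa$ and $\|\nabla K\|\lesssim1/t$;
\item[(c)] near each line $t=T$ with $T\in4^{\Z}$, we have $Z=T^\gamma e^{(is-t)/T}\mathbf e_0$, $\Sigma=\nabla Z$ and $K=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $2^{2\gamma-1}<1$, there is a smooth function $m>0$ on $(0,\infty)$ with
\[
m'<0,\qquad m(2t)=2^{2\gamma-1}m(t),\qquad m(t)=e^{-2t}\text{ near }t=1.
\]
Then $m\asymp t^{2\gamma-1}$ and $-m'\asymp t^{2\gamma-2}$. Take $0\le\chi\in C_0^\infty((\frac12,2))$ with $\sum_{j\in\Z}\chi(2^jt)^2=1$; necessarily $\chi=1$ near $1$. Set
\[
\rho_j(t)=2^{-j/2}m(t)^{1/2}\chi(2^jt)=2^{-j\gamma}\rho_0(2^jt)
\]
and
\[
Z=\sum_{j\in\Z}\rho_je^{i2^js}\mathbf e_j,\qquad\Sigma=-\sum_{j\in\Z}\big(i\rho_j',\,2^j\rho_j\big)e^{i2^js}\mathbf e_j .
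\]
Each term of $\Sigma$ is divergence free. At any point at most two terms are present; they have $2^{-j}\asymp t$ and are orthogonal. This proves (a), as well as $|\nabla^2Z|+|\nabla\Sigma|\lesssim t^{\gamma-2}$. Since $\nabla Z=\sum_j(i2^j\rho_j,\rho_j')e^{i2^js}\mathbf e_j$,
\[
|\Sigma+\nabla Z|^2-|\Sigma-\nabla Z|^2=4\,\Sigma\cdot\nabla Z=-4\Big(\sum_j2^j\rho_j^2\Big)'=-4m'\asymp t^{2\gamma-2}.
\]
Hence $K=|\Sigma+\nabla Z|^{-2}(\Sigma-\nabla Z)\otimes(\Sigma+\nabla Z)$ satisfies (b). Near $t=2^{-j}$ only $\rho_j=2^{-j\gamma}e^{-2^jt}$ is present, which gives (c).
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:3}.}

\textbf{Step 1: the domain and the scales.} Let $x_0=3\mathbf t$. Let $\Omega\subset\{t>0\}$ be a smooth bounded convex domain containing $B(x_0,2)\cap\{t>0\}$. Fix $\zeta\in C_0^\infty(B(x_0,2))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B(x_0,1)$. Note that $\zeta(0)=0$.

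By the Liouville property we can choose $k_n\in\Z^2$, $n\ge1$, with $|k_n|\ge2$, such that $\delta_n=2\pi k_n\cdot\mathbf t$ satisfies
\[
0<\delta_n\le|k_n|^{-n^2},\qquad\delta_1\le\tfrac14,\qquad\delta_{n+1}\le\delta_n^6 .
\]
Choose $T_n\in4^{\Z}$ with $\frac14\delta_n^{1+1/n}<T_n\le\delta_n^{1+1/n}$, and put
\[
\e_n=\delta_nT_n,\qquad c_n=\frac{T_n}{C_0\delta_n},\qquad a_n=\frac{T_n^{2-\gamma}}{C_0}.
\]
Then $T_n\ge\delta_n^2/4$ and $\e_n=T_n^{2+o(1)}$, so
\begin{equation}\label{sc}
T_{n+1}\le T_n^2\lesssim a_n,\qquad a_n=\e_n^{1-\gamma/2+o(1)},\qquad\e_n=o(a_n).
\end{equation}
Since $c_n\le|k_n|^{-n}$, the periodic function $W(y)=\sum_nc_ne^{2\pi ik_n\cdot y}\mathbf e_0$ is smooth.

\textbf{Step 2: the operator.} Put $r(x)=\zeta(x)T_n$ for $T_n<t\le T_{n-1}$, where $T_0=\infty$. Let $\Pi_r$ be the nearest-point projection of $\R^{4\times2}$ onto the closed ball of radius $r$ about $0$. Define $\mathcal T(x,\Xi)=K(x)\Pi_{r(x)}\Xi$ for $t>0$, and $\mathcal T=0$ for $t\le0$.

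The map $\mathcal T$ is $\kappa$-Lipschitz in $\Xi$. It is also Lipschitz in $x$, uniformly in $\Xi$. Indeed, inside each strip its $x$-gradient is bounded by $r\|\nabla K\|+|\nabla r|\lesssim1$, because $r\le t$. It vanishes near the lines $t=T_n$ by Lemma \ref{lem:cas}(c), and $|\mathcal T|\le t_+$.

By the contraction principle, the equation
\begin{equation}\label{minty}
S-\Xi=\mathcal T(x,S+\Xi)
\end{equation}
has a unique solution $S=B(x,\Xi)$. The map $B$ is Lipschitz in $(x,\Xi)$, $B(x,0)=0$, and $|B(x,\Xi)-\Xi|\le r(x)$ for $t>0$. If $S'=B(x,\Xi')$, then
\[
|(S-S')-(\Xi-\Xi')|\le\kappa|(S-S')+(\Xi-\Xi')| .
\]
Squaring gives $(S-S')\cdot(\Xi-\Xi')\ge\frac{1-\kappa^2}{4}|\Xi-\Xi'|^2$.

For $\xi=(\xi^0,\Xi)\in\R^2\times\R^{4\times2}$ define
\[
A(y,\xi)=\Big(M\xi^0,\ B\big(\xi^0,\,\Xi+\zeta(\xi^0)\nabla W(y)\big)\Big).
\]
The second component is strongly monotone in $\Xi$ and Lipschitz in $\xi$. By Young's inequality, $A$ satisfies \eqref{a:1} when $M$ is large. Condition \eqref{a:2} follows from $|\zeta(\xi^0)|\lesssim|\xi^0|$.

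The corrector is $N(y,\xi)=(0,-\zeta(\xi^0)W(y))$, since this choice makes the flux constant. Thus $\hA(\xi)=(M\xi^0,B(\xi^0,\Xi))$. Take $F=(-2M,0)$ and $g=(|x|^2/2,0)$. Then $u_0=g$. The first equation of \eqref{pde:eps} decouples, so $u_\e=(|x|^2/2,v_\e)$, where
\begin{equation}\label{veq}
\nabla\cdot B\big(x,\nabla v_\e+\zeta(x)(\nabla W)(x/\e)\big)=0,\qquad v_\e\in H_0^1(\Omega;\R^4).
\end{equation}

\textbf{Step 3: an approximate solution.} Let $\e=\e_n$ with $n$ large. The functions
\[
H_j=\e c_je^{\delta_j(is-t)/\e}\mathbf e_0
\]
are harmonic, and their sum equals $\e W(x/\e)$ on $\{t=0\}$. By the choice of the scales, $H_n=a_nT_n^\gamma e^{(is-t)/T_n}\mathbf e_0$. Define
\[
(z,S)=\begin{cases}(a_nZ,\,a_n\Sigma),&t>T_n,\\(H_n,\,\nabla H_n),&0\le t\le T_n,\end{cases}
\qquad H=\sum_{j\ne n}H_j .
\]
By Lemma \ref{lem:cas}(c), $z$ and $S$ are smooth across $t=T_n$, and $\nabla\cdot S=0$. In $\Omega$ we have
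\begin{equation}\label{sizes}
|z|+t|S|\lesssim a_n,\qquad|H|+t|\nabla H|\lesssim\e\lesssim a_n .
\end{equation}
The function $\tilde v=\zeta\,(z+H-\e W(\cdot/\e))$ belongs to $H_0^1(\Omega;\R^4)$, and
\[
\widetilde\Xi:=\nabla\tilde v+\zeta(\nabla W)(\cdot/\e)=\zeta(\nabla z+\nabla H)+O(a_n).
\]
We claim that, uniformly in $\Omega$,
\begin{equation}\label{flux}
B(x,\widetilde\Xi)=\zeta(S+\nabla H)+O(a_n).
\end{equation}
If $t\le T_n$, then $S=\nabla z$ and $|B(x,\widetilde\Xi)-\widetilde\Xi|\le T_{n+1}$, so \eqref{flux} follows from \eqref{sc}. If $t>T_n$, then
\[
|\zeta(S+\nabla z)|\le\zeta a_nC_0T_n^{\gamma-1}=\zeta T_n\le r(x).
\]
So the projection fixes $\zeta(S+\nabla z)$, and Lemma \ref{lem:cas}(b) with \eqref{minty} gives $B(x,\zeta\nabla z)=\zeta S$. In the same region $\delta_jt/\e\ge\delta_{n-1}/\delta_n\ge\delta_n^{-5/6}$ for $j<n$, whence
\[
|\nabla H|\lesssim\sum_{j\ne n}c_j\delta_je^{-\delta_jt/\e}\lesssim\exp(-\delta_n^{-5/6})+\sum_{j>n}T_j\lesssim T_n^2\lesssim a_n .
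\]
Since $B$ is Lipschitz, \eqref{flux} holds here too.

\textbf{Step 4: the lower bound.} Let $\psi=\tilde v-v_\e\in H_0^1(\Omega;\R^4)$. Hardy's inequality in the half-plane gives $\|\psi/t\|_{L^2}\le2\|\nabla\psi\|_{L^2}$. The field $S+\nabla H$ is divergence free. By monotonicity, \eqref{veq}, \eqref{flux} and \eqref{sizes},
\[
\|\nabla\psi\|_{L^2}^2\lesssim\int_\Omega B(x,\widetilde\Xi)\cdot\nabla\psi
\lesssim\int_\Omega|S+\nabla H||\nabla\zeta||\psi|+a_n\|\nabla\psi\|_{L^2}\lesssim a_n\|\nabla\psi\|_{L^2}.
\]
Hence $\|\psi/t\|_{L^2}\lesssim a_n$. For $0<\ell\le\frac14$ let $\Omega'=\{|s-3|<\frac12,\ \ell<t<2\ell\}$. Once $T_n<\ell$, we have $\tilde v=a_nZ+O(\e_n)$ on $\Omega'$, and therefore
\[
\|v_{\e_n}\|_{L^2(\Omega')}\ge c\,a_n\ell^{\gamma+1/2}-C\e_n-C\ell a_n,
\]
with $c,C$ independent of $\ell$ and $n$. As $\gamma+\frac12<1$, we can fix $\ell$ so small that $C\ell\le\frac c2\ell^{\gamma+1/2}$. By \eqref{sc}, for all large $n$,
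\[
\|u_{\e_n}-u_0\|_{L^2(\Omega')}\gtrsim a_n=\e_n^{1-\gamma/2+o(1)}.
\]
Since $1-\gamma/2<\nu$, the theorem follows.\qed

\begin{remark}
The map $A$ above is only Lipschitz in $\xi$. Replace $B$ by $B^\tau-B^\tau(\cdot,0)$, where $B^\tau$ is a mollification. This gives smooth operators with uniform constants $\mu_0,\mu_1,\mu_2$ and the same $u_0$. For each fixed $\e$ their solutions converge to $u_\e$ as $\tau\to0$. So even for smooth systems there is no bound $C\e^\nu$ with $C$ depending only on these constants, the domain and the data.
\end{remark}

\section{Proofs of the preliminary lemmas}\label{sec:6}

\noindent\textbf{The proof of Lemma \ref{lem:ext}.}
By scaling, it suffices to construct $P_1$. We use \cite[Theorem 2.1]{APMP} in a large cube $LY$. Under hypothesis 2 it gives $L=L(\omega,d)$ and a linear map $T:H^1(LY\cap\omega)\to H^1(3Y)$ such that $T\psi=\psi$ on $3Y\cap\omega$ and
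\[
\|\nabla^iT\psi\|_{L^2(3Y)}\lesssim\|\nabla^i\psi\|_{L^2(LY\cap\omega)}\qquad(i=0,1).
\]
Let $T_j$ be its translate by $j$, and put $P_1\psi=\sum_j\eta_jT_j\psi$. The case $i=0$ of \eqref{ext:1} is clear. On $Q_k$,
\[
\nabla P_1\psi=\sum_{j\sim k}\big\{\eta_j\nabla T_j\psi+(T_j\psi-T_k\psi)\nabla\eta_j\big\}.
\]
The difference $T_j\psi-T_k\psi$ vanishes on $Q_k\cap\omega$, a set of measure $\theta$. Poincar\'e's inequality on $Q_k$ thus gives the case $i=1$.

Let $\psi\in V_\e$, $\Psi=P_\e\psi$ and $k\notin\J$. The cube $2Q_k$ meets the complement of the bounded Lipschitz domain $\Omega$. Hence a fixed dilate $\Lambda_1Q_k\supset2Q_k$ contains a cell $Q_j$ disjoint from $\Omega$. As $\Psi=0$ on $Q_j\cap\e\omega$, we have $\|\Psi\|_{L^2(\Lambda_1Q_k)}\lesssim\e\|\nabla\Psi\|_{L^2(\Lambda_1Q_k)}$. After enlarging $\Lambda$, this proves \eqref{ext:2}.

The function $\Psi$ is supported in a fixed ball, so Sobolev's inequality and \eqref{ext:1} bound the first term of \eqref{ext:3}. For the second, put $\Psi'=\sum_{k\notin\J}\eta_k\Psi$. By \eqref{ext:2},
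\[
\|\Psi'/\varrho\|_{L^2}+\|\nabla\Psi'\|_{L^2}\lesssim\|\nabla\psi\|_{L^2(\Omega_\e)}.
\]
The classical Hardy inequality applies to $\Psi-\Psi'\in H_0^1(\Omega)$ and completes the proof.\qed

\medskip\noindent\textbf{The proof of Lemma \ref{lem:trunc}.}
Put $B_j=B(x,r_j)$ and $m_j=r_j[h]_{x,r_j}+r_j^2[f]_{x,r_j}$. Take $\zeta\in C_0^\infty(B_j)$ with $0\le\zeta\le1$, $\zeta=1$ on $B_{j+1}$ and $|\nabla\zeta|\lesssim1/r_j$. Let $v=(w-\lambda)_+$. Testing with $\zeta^2v$ and using \eqref{struct} and Young's inequality, we find
\[
\|\zeta v\|_{L^2(\e\omega)}+r_j\|\nabla(\zeta v)\|_{L^2(\e\omega)}\lesssim r_j^{d/2}\big([v]_{x,r_j}+m_j\big).
\]
Apply the Gagliardo--Nirenberg inequality $\|\Psi\|_{L^{2+4/d}}\lesssim\|\Psi\|_{L^2}^{2/(d+2)}\|\nabla\Psi\|_{L^2}^{d/(d+2)}$ to $\Psi=P_\e(\zeta v)$. Since \eqref{ext:1} controls the two factors separately, for any ratio $r_j/\e$ we get
\begin{equation}\label{gn}
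\|v\|_{L^{2+4/d}(B_{j+1}\cap\e\omega)}\lesssim r_j^{\frac d2-\frac d{d+2}}\big([v]_{x,r_j}+m_j\big).
\end{equation}
Define $\lambda_0=0$, $a_j=[(w-\lambda_j)_+]_{x,r_j}$ and $\lambda_{j+1}=\lambda_j+Ma_j$. Chebyshev's inequality gives $|B_j\cap\{w>\lambda_{j+1}\}|\le M^{-2}r_j^d$; if $a_j=0$, this set is null. By H\"older's inequality and \eqref{gn},
\[
a_{j+1}\le CM^{-2/(d+2)}(a_j+m_j)\le\tfrac12(a_j+m_j)
\]
for a fixed large $M$. Hence $\sum_{j\le n}a_j\le2a_0+\sum_{j<n}m_j$. Since $[w_+]_{x,r_n}\lesssim a_n+\lambda_n$, this proves \eqref{trunc}.\qed

\medskip\noindent\textbf{The proof of Lemma \ref{lem:pot}.}
The first assertion follows from $[f]_{x,r}\lesssim[f]_{x,r'}$ for $r\le r'\le2r$, together with $[f]_{x,r}\le r^{-d/2}\|f\|_{L^2}$. For the second we use Hedberg's argument. With $\mathcal M$ the Hardy--Littlewood maximal operator,
\[
[f]_{x,r}\lesssim\min\big\{\mathcal M(|f|^2)(x)^{1/2},\ r^{-d/p}\|f\|_{L^p}\big\}.
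\]
If $p>d$, the second bound is integrable on $(0,1)$. If $p<d$, the integral of the minimum is at most $C\mathcal M(|f|^2)(x)^{p/(2q)}\|f\|_{L^p}^{p/d}$, and $\mathcal M$ is bounded on $L^{p/2}$.\qed

\medskip\noindent\textbf{The proof of Lemma \ref{lem:cor}.}
By \eqref{ext:1}, Poincar\'e's inequality holds for mean-zero functions in $H^1_{\rm per}(\omega)$. So \eqref{pde:cell} is uniquely solvable, $N(\cdot,0)=0$ and $\hA(0)=0$. Put $U=(\xi-\xi')\cdot y+N(y,\xi)-N(y,\xi')$. Testing the two cell problems with the difference of the correctors gives
\[
\mu_0\int_{Y\cap\omega}|\nabla U|^2\le\theta\big(\hA(\xi)-\hA(\xi')\big)\cdot(\xi-\xi')\le\mu_1|\xi-\xi'|\int_{Y\cap\omega}|\nabla U| .
\]
This proves \eqref{cor:3} for $N$, and the Lipschitz continuity of $\hA$. The operator $P_1$ commutes with integer translations and, by \eqref{ext:1}, preserves constants. Thus $P_1U-(\xi-\xi')\cdot y$ is periodic, and
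\[
|\xi-\xi'|=\Big|\int_Y\nabla P_1U\Big|\lesssim\|\nabla U\|_{L^2(Y\cap\omega)}.
\]
Therefore $\hA$ is strongly monotone.

By periodization, \eqref{pde:cell} implies $\int_\omega A(y,\xi+\nabla N)\cdot\nabla\psi=0$ for every $\psi\in H^1(\omega)$ with bounded support. Apply Lemma \ref{lem:trunc} with $\e=r_0=1$, $w=\pm N(\cdot,\xi)$, $X=\pm A(y,\xi+\nabla N)$, $h=\mu_1|\xi|$ and $f=0$. Letting $n\to\infty$ gives \eqref{cor:1}.

The right-hand side of \eqref{cor:2} is a periodic divergence-free field with mean zero, and it is Lipschitz in $\xi$ with values in $L^2(Y)$. Write it as $\Delta f_i$ with $f_i\in H^2_{\rm per}(\R^d)$, and put $E_{im}=\partial_mf_i-\partial_if_m$. The function $\nabla\cdot f$ is periodic and harmonic, hence constant. This proves \eqref{cor:2}, and the energy estimate for $f$ gives \eqref{cor:3} for $E$.\qed

\medskip\noindent\textbf{The proof of Lemma \ref{lem:source}.}
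Solving a periodic Poisson equation, we find a bounded field $\Phi$ with $\nabla\cdot\Phi=\theta^{-1}l-1$. Then
\begin{equation}\label{src}
(\theta^{-1}l_\e-1)F=\e\nabla\cdot\big(F\Phi(\cdot/\e)\big)-\e\Phi(\cdot/\e)\cdot\nabla F\qquad\text{in }\Omega .
\end{equation}
Multiplication by $\theta^{-1}l_\e-1$ therefore has norm $O(\e)$ from $H^1(\Omega)$ to $H^{-1}(\Omega)$. It has norm $O(1)$ from $L^2(\Omega)$ to $H^{-1}(\Omega)$. Interpolation and the strong monotonicity of $\hA$ give the first estimate.

Since $1<p_*<d$, we have $W^{1,p_*}(\Omega)\subset L^p(\Omega)$ and $L^{p_*}(\Omega)\subset W^{-1,p}(\Omega)$. Hence \eqref{src} equals $\nabla\cdot\mathbf f$ for a field with $\|\mathbf f\|_{L^p(\Omega)}\lesssim\e\|F\|_{W^{1,p_*}(\Omega)}$. Apply Lemma \ref{lem:trunc} without holes and with the constants of $\hA$, taking
\[
w=\pm(\bar u-u_0),\qquad X=\pm\big(\hA(\nabla\bar u)-\hA(\nabla u_0)+\mathbf f\big),\qquad h=|\mathbf f|,\qquad f=0,\qquad r_0=1 .
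\]
Together with the energy estimate, it gives $|\bar u-u_0|\lesssim\I\mathbf f$ a.e. Lemma \ref{lem:pot} yields the second estimate.\qed

\section{Appendix}

\subsection{Known regularity estimates for the effective problem}

The following standard facts follow from difference quotients and Gehring's lemma; see \cite[Sections 2 and 3]{WXZ0} and the Appendix of \cite{WXZ}. Their constants depend on $\hA$ only through its constants in \eqref{a:1}.

\begin{theorem}[$H^2$ and Meyers estimates]\label{thm:std}
Let $f\in L^2(\Omega)$, and let $u\in G+H_0^1(\Omega)$ solve $\mathcal L_0u=f$.
\begin{enumerate}
\item[(a)] If $B(x,2r)\subset\Omega$, then $\|\nabla^2u\|_{L^2(B(x,r))}\lesssim r^{-1}\|\nabla u\|_{L^2(B(x,2r))}+\|f\|_{L^2(B(x,2r))}$.
\item[(b)] There is $p_0\in(2,\infty)$ such that $\|\nabla u\|_{L^p(\Omega)}\lesssim\|f\|_{L^2(\Omega)}+\|g\|_{W^{1-1/p,p}(\partial\Omega)}$ for $2\le p\le p_0$.
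\item[(c)] If $\Omega$ is $C^{1,1}$ and $G\in H^2(\Omega)$, then $\|\nabla u\|_{H^1(\Omega)}\lesssim\|f\|_{L^2(\Omega)}+\|\nabla G\|_{H^1(\Omega)}$.
\end{enumerate}
\end{theorem}

\subsection{A potential estimate for the Hessian}

\begin{theorem}\label{thm:hess}
In the situation of Theorem \ref{thm:std}(c), let $D=|f|+|\nabla G|+|\nabla^2G|$. Then for every $x\in\Omega$,
\[
\sup_{r>0}[\nabla u]_{x,r}+\I(\nabla^2u)(x)\lesssim\I D(x).
\]
\end{theorem}

\begin{proof}
\textbf{Step 1: reductions.} Mollifying $\hA$ and subtracting its value at $0$ preserves its constants. The corresponding solutions converge to $u$ in $H^1$, and weakly in $H^2$ by Theorem \ref{thm:std}(c). By Fatou's lemma the left-hand side above is lower semicontinuous under this convergence. So we may assume that $\hA$ is smooth.

Choose a volume-preserving $C^{1,1}$ chart $\Theta$ that flattens the boundary near $x$, and put $z=\Theta(x)$. By compactness there is $R_0>0$, independent of $x$, such that $B(z,R_0)\cap\R^d_+$ corresponds to a part of $\Omega$, and $B(z,R_0)\cap\partial\R^d_+$ to a part of $\partial\Omega$. For $x$ away from $\partial\Omega$ we take a translation with $B(z,R_0)\subset\R^d_+$. Until the last paragraph, derivatives and brackets refer to the new variables, and functions are defined in $\R^d_+$.

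\textbf{Step 2: differentiation.} Let $U$, $\mathbf g$ and $J$ be $u-G$, $\nabla_xG$ and $\nabla_x\Theta$, expressed in the new variables. Then
\[
-\nabla\cdot\mathcal X=f,\qquad\mathcal X=J\hA(J^T\nabla U+\mathbf g),
\]
and $U=0$ on the flat boundary. Put $\mathbf v=(\nabla U,\mathbf g)$ and $H=D+|\mathbf v|$. The matrix $a=J(\nabla\hA)(J^T\nabla U+\mathbf g)J^T$ is bounded and uniformly elliptic. Since $J$ is Lipschitz, the chain rule gives
\[
|\partial_k\mathcal X-a\nabla\partial_kU|\lesssim H\qquad(1\le k\le d).
\]
As $a_{dd}\gtrsim1$, the equation implies
\begin{equation}\label{normal}
|\nabla\mathbf v|\lesssim\sum_{k<d}|\nabla\partial_kU|+H .
\end{equation}
For $k<d$, the function $\partial_kU$ vanishes on the flat boundary and solves $-\nabla\cdot a\nabla\partial_kU=\nabla\cdot\mathbf h_k$ with $|\mathbf h_k|\lesssim H$. Its odd reflection solves an equation of the same type in $B(z,R_0)$. Because $z_d>0$, reflection changes $L^2$ norms on balls centered at $z$ by at most a factor $\sqrt2$.

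For a solution $v$ of the homogeneous reflected equation, the De Giorgi--Nash--Moser theorem and Caccioppoli's inequality give
\[
\|\nabla v\|_{L^2(B(z,\tau r))}\le C\tau^{\frac d2-1+\alpha}\|\nabla v\|_{L^2(B(z,r))}\qquad(0<\tau\le\tfrac12)
\]
with some $\alpha>0$. Compare $\partial_kU$ with the solution $v$ having the same values on $\partial B(z,r)$, and fix $\tau$ small. For $r\le R_0$ we obtain
\begin{equation}\label{decay}
\tau r[\nabla\partial_kU]_{z,\tau r}\le\tfrac12r[\nabla\partial_kU]_{z,r}+Cr[H]_{z,r}.
\end{equation}

\textbf{Step 3: summation.} For $r_j=\tau^jr_0$ with $r_0\le R_0$, put
\[
S_n=\sum_{j\le n}r_j[\nabla\mathbf v]_{z,r_j},\qquad M_n=\max_{j\le n}[\mathbf v]_{z,r_j}.
\]
Summing \eqref{decay} and using \eqref{normal}, we find
\[
S_n\lesssim r_0[\nabla\mathbf v]_{z,r_0}+\sum_{j\ge0}r_j[D]_{z,r_j}+r_0M_n .
\]
The sets $B(z,r_j)\cap\R^d_+$ are convex and have measure $\asymp r_j^d$. Poincar\'e's inequality and a telescoping sum of averages give $M_n\lesssim[\mathbf v]_{z,r_0}+S_n$. The constants do not depend on $r_0$ or $n$, so we can fix $r_0$ small and absorb $r_0M_n$. With Theorem \ref{thm:std}(c) and Lemma \ref{lem:pot}, this yields $S_n+M_n\lesssim\I D(x)$ for all $n$.

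Finally, $\Theta$ is bi-Lipschitz, $|\nabla_xu|\lesssim|\mathbf v|$ and $|\nabla_x^2u|\lesssim|\mathbf v|+|\nabla\mathbf v|$. This controls the contribution of all radii below a fixed multiple of $r_0$. Larger radii are covered by Theorem \ref{thm:std}(c).
\end{proof}

\end{document}
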